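\documentclass[12pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\Sl}{\mathrm{Sl}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}^\times}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
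\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{\large Spinor Euler factors for $\GSp(4)$ at the archimedean places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be $\R$ or $\C$. For every irreducible representation $\Pi$ of $\GSp(4,k)$ and every Bessel model of $\Pi$, split or anisotropic, we show that Piatetski-Shapiro's zeta integrals define the spinor $L$-factor and $\varepsilon$-factor of the Langlands parameter of $\Pi$. The $L$-factor is the value of a single zeta integral. With the known non-archimedean results, this identifies Piatetski-Shapiro's $L$-factor over every local field of characteristic zero.
\end{abstract}

\section{Introduction}

Let $k$ be a local field and let $\Pi$ be an irreducible representation of $G=\GSp(4,k)$ that has a Bessel model. Piatetski-Shapiro \cite{PS} attached to this model zeta integrals $Z(s,W,\Phi)$, where $W$ runs through the model and $\Phi$ through the Schwartz functions on $k^4$. They are the local factors of an integral representation of the spinor $L$-function that also applies to non-generic cusp forms. One wants to know that their common denominator is the factor $L(s,\Pi)$ of the Langlands parameter.

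For non-archimedean $k$ and split models this is the main theorem of R\"osner and Weissauer \cite{RW2}, which completes \cite{RW1,We}. For anisotropic models see Dani\c{s}man \cite{Da}, Schmidt and Tran \cite{ST}, and \cite{RW3}. These proofs follow the classification of irreducible representations case by case.

At the archimedean places the earlier results are explicit computations. For the real anisotropic model and particular vectors, the integral was evaluated by Andrianov \cite{An} and Arakawa \cite{Ar} in the holomorphic case, by Hori \cite{Ho} for spherical principal series, and by Miyazaki \cite{Mi} for large discrete series and certain generalized principal series. Moriyama \cite{Mo2} studied the real split Bessel functions. For generic $\Pi$ there are also results on other integrals, which use the Whittaker model; see \cite{Mo1} and the recent paper of Ishii \cite{Is}. We know of no earlier result that covers all representations and all Bessel models.

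In this paper we treat $k=\R$ and $k=\C$ without any assumption on $\Pi$ or on the model. Our main result, theorem~\ref{thm:main}, says that $Z(s,W,\Phi)/L(s,\Pi)$ is always entire, that
\[
\frac{Z(1-s,W^\vee,\widehat\Phi)}{L(1-s,\Pi^\vee)}=\varepsilon(s,\Pi,\psi)\,\frac{Z(s,W,\Phi)}{L(s,\Pi)}
\]
with the Artin $\varepsilon$-factor, and that
\[
Z(s,W,\Phi)=L(s,\Pi)
\]
for one pair $(W,\Phi)$ that is finite under a maximal compact subgroup. So the hypothesis that $k$ is non-archimedean can be removed from the theorem of \cite{RW2}. We do not discuss non-archimedean $\varepsilon$-factors.

The proof uses neither formulas for Bessel functions nor the uniqueness of Bessel models. In section~\ref{s:poles} we show that the regular poles, including the analogues of the subregular poles of \cite{RW2}, are the poles of integrals of matrix coefficients against Schwartz functions on $M_4(k)$. This explains why they do not depend on the model. In section~\ref{s:fe} we obtain the functional equation from a kernel on $G$ that depends only on the trace. It accounts for all other poles, including the exceptional ones. Section~\ref{s:test} produces the test vector.

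Several ideas come from elsewhere. The matrix integrals are a form of the doubling method, and for unramified data they appear in Pollack \cite{Po}. Our determination of their poles is modelled on Jacquet \cite{J1} and Yamana \cite{Ya}. Ginzburg and Soudry \cite{GS} derive global Rankin--Selberg integrals from doubling. Invariant kernels for $\gamma$-factors were proposed by Braverman and Kazhdan \cite{BK}; compare \cite{JLZ}. The spaces $\cL(\Delta)$ below are those of \cite{J2}, and lemma~\ref{lem:sector} is an instance of the holomorphic extension of Kr\"otz and Stanton \cite{KS}.

\subsection{The zeta integrals}

From now on $k=\R$ or $\C$ and $d=[k:\R]$. Let $|\cdot|$ be the normalized absolute value and $\psi(x)=\exp(2\pi i\Tr_{k/\R}x)$. Let $K=k\times k$ (the split case), or $K=\C$ and $k=\R$ (the anisotropic case). We write $t\mapsto\bar t$, $\Tr$ and $\Nm$ for the involution, trace and norm of $K/k$. We realize $G$ as the similitude group of the $k$-bilinear form
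\[
\langle\xi,\eta\rangle=\Tr(\xi_1\eta_2-\xi_2\eta_1)
\]
on $K^2$, acting from the right, with similitude factor $\lambda$. It contains
\[
H=\{h\in\Gl(2,K)\mid\det h\in k^\times\}\quad\text{and}\quad H^1=\Sl(2,K),
\]
the elements $x_a=\diag(a,1)\in H$ for $a\in k^\times$, and the maps
\[
\bs:(t_1,t_2)\mapsto(\bar t_1,\bar t_2),\qquad n(b,x):(t_1,t_2)\mapsto(t_1,t_2+bt_1+x\bar t_1)
\]
for $b\in K$, $x\in k$. The $n(b,x)$ form the unipotent radical $N$ of the Siegel parabolic $P$. Put $n_x=n(0,x)$, $\widetilde N=N\cap H$ and $\psi_N(n(b,x))=\psi(x)$. The orbit of $e=(0,1)$ under $H$, or $H^1$, is open. It is $K^2\setminus0$ in the anisotropic case and $(k^2\setminus0)\times(k^2\setminus0)$ in the split case.

Representations are smooth admissible Fr\'echet representations of moderate growth and finite length \cite{Wa}. Let $\Pi$ be irreducible with central character $\omega$. A \emph{Bessel functional} is a continuous functional $\ell\ne0$ on $\Pi$ with
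\[
\ell\circ\Pi(\diag(t,\bar t)\,n)=\Lambda(t)\psi_N(n)\,\ell\qquad(t\in K^\times,\ n\in N)
\]
for some quasi-character $\Lambda$ of $K^\times$. Up to conjugation this covers all Bessel models. Put $W_v(g)=\ell(\Pi(g)v)$. For $W=W_v$ and $\Phi\in\cS(K^2)$ define
\begin{align*}
Z(s,W,\Phi)&=\int_{\widetilde N\backslash H}W(h)\Phi(eh)|\lambda(h)|^{s+1/2}\dd h,\\
Z_\reg(s,W)&=\int_{k^\times}W(x_a)|a|^{s-3/2}\dx a .
\end{align*}
The additional character $\mu$ of \cite{PS,RW2} is absorbed in $\Pi$. The dual data are
\[
W^\vee(g)=\omega(\lambda(g))^{-1}W(\bs g),\qquad\widehat\Phi(\eta)=\int_{K^2}\Phi(\xi)\psi(\langle\xi,\eta\rangle)\dd\xi .
\]
Here $W^\vee$ is a Bessel function of $\Pi^\vee\cong\omega^{-1}\otimes\Pi$ with character $\Lambda^{-1}$, and $\Phi\mapsto\widehat\Phi$ is an involution.

The measures on $k$, $K$ and $M_2(k)$ are self-dual for $\psi$ and the trace forms. On $k$ we put $\widehat\beta(x)=\int\beta(a)\psi(ax)\dd a$. Further $\dx a=|a|^{-1}\dd a$ and $\dx m=|\det m|^{-2}\dd m$. On $\widetilde N\backslash H$ we use $\dd h=|\lambda|^{-2}\dd\eta\dx\lambda$, where $\eta=eh$ and $\lambda=\det h$.

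The function $W_v(x_a)$ has moderate growth at $0$. It decreases rapidly at infinity, because the Lie algebra of $N$ multiplies it by the real coordinates of $a$. So both integrals converge absolutely, and are continuous in the data, in a fixed right half plane. The Iwasawa decomposition with a maximal compact subgroup $\cK_H$ of $H$ gives
\begin{equation}\label{eq:iwasawa}
Z(s,W_v,\Phi)=\int_{\cK_H}Z_\reg(s,W_{\Pi(\kappa)v})\int_{K^\times}\Phi(te\kappa)\Lambda(\bar t)|\Nm t|^{s+1/2}\dx t\dd\kappa .
\end{equation}
In particular
\begin{equation}\label{eq:hom}
Z(s,W,\Phi(t\,\cdot))=\Lambda(\bar t)^{-1}|\Nm t|^{-s-1/2}Z(s,W,\Phi)\qquad(t\in K^\times).
\end{equation}
For $\rho\in C_c^\infty(H^1)$ let $\Psi_\rho\dd\eta$ be the image of the measure $\rho\dd h$ under $h\mapsto eh$. Every function in $C_c^\infty(eH)$ is some $\Psi_\rho$, and
\begin{equation}\label{eq:reg}
Z(s,W_v,\Psi_\rho)=Z_\reg(s,W_{\Pi(\rho)v}).
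\end{equation}
Finally, for $\beta\in\cS(k)$ we have
\begin{equation}\label{eq:beta}
W_{v_\beta}(x_a)=\beta(a)W_v(x_a),\qquad\text{where }v_\beta=\int_k\widehat\beta(-x)\Pi(n_x)v\dd x .
\end{equation}

\subsection{Notation}\label{s:notation}

\emph{Matrices.} We identify $K^2$ with $k^4$ by a symplectic basis $e_1,\dots,e_4$. In the split case $e_1,e_2$ and $e_3,e_4$ are the primitive idempotents of the first and second copy of $K$. In the anisotropic case the basis is $(1,0),(i,0),(0,1),(0,-i)$, divided by $\sqrt2$. Then $G$ is the similitude group of $\bw=\left(\begin{smallmatrix}0&1_2\\-1_2&0\end{smallmatrix}\right)$, and we write $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$. We have
\[
n_x=\begin{pmatrix}1&xS\\0&1\end{pmatrix},\qquad\psi_N\begin{pmatrix}1&X\\0&1\end{pmatrix}=\psi(\tfrac12\tr SX),
\]
where $S=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ in the split case and $S=1_2$ otherwise. Put $\cK=G\cap \mathrm U(4)$ and $\cK_H=\cK\cap H$. A Schwartz function on $k^4$ is \emph{standard} if it is a polynomial in the real coordinates times $\exp(-\pi d\|\xi\|^2)$, with the Euclidean norm.

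The Klingen parabolic $Q=MU$ is the stabilizer of $ke_3$. In the ordered basis $e_1;e_2,e_4;e_3$ put
\[
u(w,x)=\begin{pmatrix}1&w^\perp&x\\0&1_2&w\\0&0&1\end{pmatrix}\in U,\qquad\iota(m)=\begin{pmatrix}\det m&&\\&m&\\&&1\end{pmatrix},
\]
where $w={}^t(w_1,w_2)$, $w^\perp=(-w_2,w_1)$ and $m\in M_2(k)$. We identify $M$ with $k^\times\times\Gl(2)$ by $(z,m)\mapsto z\,\iota(m)$. Opposite groups carry a minus sign. The Haar measure of $G$ is normalized to have density $\mathrm d\lambda\dd D\prod_{i\le j}\mathrm dB_{ij}\dd C_{ij}$ at the identity. In the coordinates $g=z\,u(w,x)\,\iota(m)\,{}^tu(w',x')$ it is
\[
|\det m|^{-2}\dx z\dd w\dd x\dx m\dd w'\dd x' .
\]

Let $\overline G$ be the closure of $G$ in $M_4(k)$. Put $P^\flat=P^-\cap\Sp(4)$, and let $Q^\flat$ be generated by $U^-$ and the matrices $z\,\iota(z^{-1}1_2)$. The open subsets $\Omega_P=\{\det D\ne0\}$ and $\Omega_Q=\{g_{33}\ne0\}$ of $\overline G$ have the coordinates
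\begin{align*}
\Omega_P&=\{n\,x_t\,p\mid n\in N,\ t\in k,\ p\in P^\flat\},&\mathrm dg&=|t|^{-3}\dd n\dx t\dd p,\\
\Omega_Q&=\{u\,\iota(m)\,q\mid u\in U,\ m\in M_2(k),\ q\in Q^\flat\},&\mathrm dg&=|\det m|^{-2}\dd u\dx m\dd q .
\end{align*}
For fixed $p$ or $q$ these are closed polynomial embeddings of affine spaces. So a function that is Schwartz in the first two coordinates and compactly supported in the third extends to an element of $\cS(M_4(k))$.

\emph{Representations.} A twist by a power of $|\lambda|$ only shifts $s$, so in all proofs we assume that $\omega$ is unitary. For a representation $\tau$ of $\Gl(2)$ let $I(\tau)$ be the normalized induction of $\omega\boxtimes\tau$ from $Q$. Every $\Pi$ is a subrepresentation, and also a quotient, of a principal series $I(\chi_1\times\chi_2)$. The parameter attached to this principal series is $\chi_1\oplus\chi_2\oplus\omega\chi_2^{-1}\oplus\omega\chi_1^{-1}$.

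We write $\phi$ for the four-dimensional Langlands parameter of $\Pi$, and $L(s,\Pi)$, $\varepsilon(s,\Pi,\psi)$, $\gamma(s,\Pi,\psi)$ for its Artin factors. Since $\det\phi=\omega^2$, we have $\gamma(s,\Pi,\psi)\gamma(1-s,\Pi^\vee,\psi)=1$.

By \emph{factorization} we mean the theorem of Dixmier and Malliavin \cite{DM}: in a smooth Fr\'echet representation $\pi$ of a Lie group $R$, every vector is a finite sum of vectors $\pi(\rho)v$ with $\rho\in C_c^\infty(R)$.

\emph{Families.} Let $\Delta(s)$ be a finite product of Tate factors $L(as+b,\chi)$ with $a>0$. Let $\cL(\Delta)$ be the space of meromorphic functions $F$ with two properties: $F/\Delta$ is entire, and $pF$ is bounded on a closed vertical strip of finite width whenever $p$ is a polynomial such that $p\Delta$ has no pole there. These bounds make $\cL(\Delta)$ a Fr\'echet space.

Consider a family of integrals that are continuous and multilinear in data from Fr\'echet spaces for large $\Re s$. We call it \emph{tame} if all its members extend to elements of one space $\cL(\Delta)$. By the closed graph theorem the map to $\cL(\Delta)$ is then continuous. Hence it extends to completed tensor products and commutes with convergent integrals over the data. For spaces $C_c^\infty$ this applies to each compact support. The \emph{order} of a tame family at $s_0$ is the largest order of a pole at $s_0$ among its members, or zero if there is no pole. It can be computed on any data that span dense subspaces.

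\section{Poles in the right half plane}\label{s:poles}

This section is devoted to the following result.

\begin{thm}\label{thm:poles}
The family $Z(s,W_v,\Phi)$ is tame. At every $s_0$ with $\Re s_0>0$ it has the same order as $L(s,\Pi)$.
\end{thm}

\subsection{Matrix coefficients}

For any continuous functional $\ell$ on $\Pi$, $v\in\Pi$ and $f\in\cS(M_4(k))$ put
\[
Y(s,f,\ell,v)=\int_Gf(g)\,\ell(\Pi(g)v)\,|\lambda(g)|^{s+3/2}\dd g .
\]
This converges in a right half plane by moderate growth. We write $Y$ for the family in which $\ell$ runs through $\Pi^\vee$, and $Y_\ell$ for the family with fixed $\ell$.

\begin{lem}\label{lem:upper}
Suppose that $\Pi$ embeds in $I(\tau)$, where $\tau$ is irreducible or a principal series. Then $Y$ has values in $\cL\big(L(2s,\omega)L(s,\tau)L(s,\omega\tau^\vee)\big)$. In particular $Y$ is tame for every $\Pi$.
\end{lem}

\begin{proof}
Write the pairing between $I(\tau)$ and its contragredient as an integral over $\cK$, and use $G=Q\cK$. Then $Y$ is an integral over $\cK\times\cK$ of expressions
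\[
\int f(z\,u\,\iota(m))\,\omega(z)|z|^{2s+3}c(m)|\det m|^{s+1/2}\dd u\dx z\dx m,
\]
where $f$ is Schwartz and $c$ is a smooth matrix coefficient of $\tau$. It suffices to treat these. With $u=u(w,x)$, integrate over $x$ and substitute $y=zw^\perp$. This gives
\[
\int_Uf(z\,u\,\iota(m))\dd u=|z|^{-3}\int_{k^2}F(z\det m,zm,z;y,ym)\dd y
\]
for a Schwartz function $F$. For a $2\times4$ matrix $(a,b)$ of rank two put
\[
F_s(a,b)=\iint F(z\det b,z\adj(a)b,z\det a;ya,yb)\,\omega(z)|z|^{2s}\dd y\dx z .
\]
Then $F_s(ga,gb)=\omega(\det g)^{-1}|\det g|^{-2s-1}F_s(a,b)$ for $g\in\Gl(2)$.

The Grassmannian is compact. So there is a smooth compactly supported function $\vartheta$ on the matrices of rank two with $\int\vartheta(ga,gb)\dx g=1$. Our expression is $\int F_s(1,m)c(m)|\det m|^{s+1/2}\dx m$, and this equals
\[
\iint(\vartheta F_s)(a,b)\,\omega(\det a)\,c(a^{-1}b)\,|\det ab|^{s+1/2}\dx a\dx b .
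\]
Up to sign, the entries of $(\det b,\adj(a)b,\det a)$ are the six minors of $(a,b)$, so they do not all vanish. Hence $\vartheta F_s$ is a Tate integral with values in $\cS(M_2\times M_2)$, of class $\cL(L(2s,\omega))$.

If $\vartheta F_s$ is replaced by $f_1(a)f_2(b)$, the double integral is the pairing of two vector-valued Godement--Jacquet integrals, for $\omega\tau^\vee$ and for $\tau$. By section~\ref{s:GJ} it lies in $\cL(L(s,\tau)L(s,\omega\tau^\vee))$. Continuity in the test function gives the assertion.
\end{proof}

\begin{lem}\label{lem:indep}
For every continuous $\ell\ne0$, the family $Y_\ell$ is tame and has the same orders as $Y$.
\end{lem}

\begin{proof}
For $\rho\in C_c^\infty(\Sp(4))$ we have $\ell\circ\Pi(\rho)\in\Pi^\vee$ and
\[
Y(s,\rho*f,\ell,v)=Y(s,f,\ell\circ\Pi(\rho),v).
\]
By factorization of $f$, the family $Y_\ell$ is tame and its orders are at most those of $Y$.

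Suppose that $Y$ has order $r>0$ at $s_0$. The $v^\vee\in\Pi^\vee$ for which $Y_{v^\vee}$ has order less than $r$ form a proper closed $G$-stable subspace. This subspace is zero. It remains to choose $\rho$ with $\ell\circ\Pi(\rho)\ne0$.
\end{proof}

\begin{prop}\label{prop:Y}
At every $s_0$ with $\Re s_0>0$, the family $Y$ has the same order as $L(s,\Pi)$.
\end{prop}

\begin{proof}
Write $\phi=\phi_-\oplus\phi_0\oplus\phi_+$ according to the signs of the real exponents of the irreducible summands. Only $\phi_-$ contributes poles in $\Re s>0$, and $\phi_+=\omega\phi_-^\vee$.

\emph{Upper bound.} If $\phi_-=0$, then $\Pi$ is tempered. Its $\cK$-finite coefficients are bounded by multiples of the spherical function of $I(1\times1)$ with trivial central character \cite{CHH}. For that function and $f\ge0$, the computation in lemma~\ref{lem:upper} has positive integrands and shows convergence for $\Re s>0$. So $Y$ has no poles there.

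If $\dim\phi_-=2$, let $\tau$ be the irreducible representation of $\Gl(2)$ with parameter $\phi_-$. By the Langlands classification $\Pi$ embeds in $I(\tau)$, and lemma~\ref{lem:upper} applies.

If $\phi_-=\sigma$ is a character, then $\Pi$ embeds in $\Ind_P^G(\sigma\boxtimes\pi)$. Here $x_t$ acts by $\sigma(t)$, and $\diag(\det m\cdot{}^tm^{-1},m)$ acts by the tempered representation $\pi$ with parameter $\phi_0$. Embed $\pi$ in a principal series with characters $\chi,\omega\chi^{-1}$. By lemma~\ref{lem:upper}, the poles of $Y$ in $\Re s>0$ are bounded by those of
\[
L(s,\sigma)L(s,\chi)L(s,\omega\chi^{-1}).
\]
If $\pi$ is not square-integrable, we can take $\chi$ unitary and are done. Otherwise $k=\R$, and only one of the two characters, say $\chi$, has negative exponent. Since $\pi\cong\sgn\otimes\pi$, the same bound holds with $\chi\sgn$ in place of $\chi$. The factors $L(s,\chi)$ and $L(s,\chi\sgn)$ have no common pole. So only $L(s,\sigma)$ remains.

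\emph{Lower bound.} Suppose $\phi_-\ne0$. Let $(P',\Sigma)$ be $(Q,\omega\boxtimes\tau)$ or $(P,\sigma\boxtimes\pi)$ as above, and write $P'=M'U'$. The operator
\[
\mathcal A:\Ind_{P'^-}^G\Sigma\to\Ind_{P'}^G\Sigma,\qquad\mathcal AF(g)=\int_{U'}F(ug)\dd u,
\]
converges absolutely after pairing with a vector of $\Sigma^\vee$, and its image is $\Pi$. For essentially tempered $\Sigma$ this is the Langlands classification. Otherwise, factor the long intertwining operator of the minimal parabolic into the one for $\Gl(2)$, whose image is $\tau$, and the integral over $U$. The latter converges because both exponents of $\phi_-$ are negative.

On the open cell $U'M'U'^-$ put $\Theta(ulu^-)=\delta_{P'}^{1/2}(l)\Sigma(l)$. Then
\[
\mathcal AF(g)=\int_{P'^-\backslash G}\Theta(gx^{-1})F(x)\dd x .
\]
Indeed, the integrand is a density, and the substitution $x\mapsto xg$ followed by integration over $U'$ gives the definition of $\mathcal A$.

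Fix $v_0\in\Sigma$ and $v_0^\vee\in\Sigma^\vee$. Let $F$ be supported in $P'^-U'$ with $F|_{U'}=\rho\cdot v_0$, where $\rho\in C_c^\infty(U')$. Let $\ell$ be the functional $F'\mapsto\langle F'(1),v_0^\vee\rangle$ on $\Pi$. For $f\in C_c^\infty(\Omega_{P'})$ and $\rho$ supported near $1$ we obtain
\[
Y(s,f,\ell,\mathcal AF)=\int_Gf'(g)\langle\Theta(g)v_0,v_0^\vee\rangle|\lambda(g)|^{s+3/2}\dd g,
\]
where $f'(g)=\int f(gu)\rho(u)\dd u$ lies in $C_c^\infty(\Omega_{P'})$. In the coordinates of $\Omega_{P'}$ the right side is
\[
\int f''(m)\langle\tau(m)v_0,v_0^\vee\rangle|\det m|^{s+1/2}\dx m\qquad\text{or}\qquad\int f''(t)\sigma(t)|t|^s\dx t .
\]
The map $f'\mapsto f''$ is continuous. It is onto $C_c^\infty(M_2(k))$ in the first case, and onto $C_c^\infty(k)$ in the second if $\langle v_0,v_0^\vee\rangle\ne0$. As $\rho$ runs through a Dirac sequence, $f'$ tends to $f$. By theorem~\ref{thm:GJ}(a) and lemma~\ref{lem:indep}, the order of $Y$ is at least that of $L(s,\phi_-)$.
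\end{proof}

\subsection{Comparison with Bessel models}

Now $\ell$ is a Bessel functional. In the split case $H$ consists of pairs of $2\times2$ matrices with equal determinant, and $\iota(m)=(\diag(\det m,1),m)$. For $\Phi_2\in\cS(k^2)$ and $F\in\cS(M_2(k)\times k^2)$ we then put
\begin{align*}
Z_+(s,v,\Phi_2)&=\int_{N_2\backslash\Gl(2)}W_v(\iota(m))\,\Phi_2((0,1)m)\,|\det m|^{s-1/2}\dd m,\\
Y_+(s,v,F)&=\int_{\Gl(2)}\int_{k^2}W_v(u(w,0)\iota(m))\,F(m,w)\,|\det m|^{s-1/2}\dd w\dx m .
\end{align*}
Here $N_2$ is the upper unipotent subgroup and $\mathrm dm$ the quotient measure. The first integral corresponds to the partial zeta integral of \cite[\S2]{RW2}. The next lemma is a root exchange.

\begin{lem}\label{lem:exchange}
For every $F$ there is $\Psi\in\cS(k^2\times k^2)$, and for every $\Psi$ there is $F$, such that for all $v$ and large $\Re s$
\[
Y_+(s,v,F)=\int_{k^2}Z_+\big(s,\Pi(u(w,0))v,\Psi(\cdot,w)\big)\dd w .
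\]
\end{lem}

\begin{proof}
Write $y_1,y_2$ for the rows of $m$. Consider the functions
\begin{align*}
F'(y_1,y_2)&=\int_k\Big(\int_{k^2}F(y_1-by_2,y_2;w)\,\psi(w_1+bw_2)\dd w\Big)\dd b,\\
\Psi'(y_1,y_2)&=\int_{k^2}\Psi(y_2,w)\,\psi(y_1w)\dd w .
\end{align*}
Both $F\mapsto F'$ and $\Psi\mapsto\Psi'$ map onto $\cS(M_2(k))$. For the first, note that $(y_1,y_2,b)\mapsto(y_1-by_2,y_2,b)$ is a polynomial automorphism. We show that $F'=\Psi'$ implies the identity.

We have $\iota(m)u(w,0)=u(mw,0)\iota(m)$ and $u({}^t(x,0),0)=n_x$. Further, $W_v$ is left invariant under $\iota(N_2)$ and under the centre of $U$. So both sides are integrals over $(m,t)\in(N_2\backslash\Gl(2))\times k$ of
\[
W_v\big(u({}^t(0,t),0)\iota(m)\big)|\det m|^{s-1/2}
\]
against a kernel. The two kernels are
\[
\iint F\big(y_1+by_2,y_2;{}^t(x+bt,t)\big)\psi(x)\dd x\dd b
\]
and
\[
|\det m|^{-1}\int\Psi\big(y_2,m^{-1}\,{}^t(x,t)\big)\psi(x)\dd x .
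\]
Their Fourier transforms in $t$, evaluated at $c$, are $F'(y_1+cy_2,y_2)$ and $\Psi'(y_1+cy_2,y_2)$.
\end{proof}

Let $Z^\circ$ be the family of zeta integrals with $\Phi\in C_c^\infty(K^2\setminus0)$. In the terminology of \cite{RW2} its poles are the regular poles.

\begin{prop}\label{prop:compare}
The family $Z^\circ$ is tame and has the same order as $Y$ at every point of $\C$. In particular the regular poles do not depend on the Bessel model.
\end{prop}

\begin{proof}
Put $\Omega=\Omega_P$ in the anisotropic case and $\Omega=\Omega_Q$ in the split case. We first consider product functions $f$ on $\Omega$.

In the anisotropic case let $f(nx_tp)=f_1(n)\beta(t)f_2(p)$, with $f_1,f_2$ of compact support and $\beta\in\cS(k)$. By \eqref{eq:beta},
\[
Y(s,f,\ell,v)=\Big(\int_Nf_1\psi_N\Big)\,Z_\reg(s,W_{v'}),\qquad v'=(\Pi(f_2)v)_\beta .
\]
By factorization and \eqref{eq:reg}, these integrals have the same linear span as $Z^\circ$.

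In the split case let $f(u(w,x)\iota(m)q)=f_1(x)F(m,w)f_2(q)$. Then
\[
Y(s,f,\ell,v)=\Big(\int_kf_1\Big)\,Y_+(s,\Pi(f_2)v,F).
\]
The centre of $U$ acts trivially in $Z_+$. So factorization for $U$ and $Q^\flat$, with lemma~\ref{lem:exchange}, shows that each $Z_+$ is a finite sum of these integrals. Hence $Z_+$ is tame. Conversely, each of these integrals is an integral over members of $Z_+$, which converges in $\cL(\Delta)$ by moderate growth.

As in \eqref{eq:reg}, every $\Phi_1\in C_c^\infty(k^2\setminus0)$ is the image of some $\rho\in C_c^\infty(\Sl(2,k)\times1)$, and then
\[
Z(s,W_v,\Phi_1\otimes\Phi_2)=Z_+(s,\Pi(\rho)v,\Phi_2).
\]
So $Z_+$ has the same orders as the zeta integrals with $\Phi$ compactly supported in $(k^2\setminus0)\times k^2$. This open set and its image under $\bs$ cover $K^2\setminus0$. Replacing $\ell$ by $\ell\circ\Pi(\bs)$ exchanges the two sets and does not change the set of all members of $Z^\circ$.

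With lemma~\ref{lem:indep} we have shown, in both cases, that $Z^\circ$ is tame and that its order at $s_0$ is at most that of $Y_\ell$. We have also shown that it is at least the order of the integrals $Y_\ell$ with $f\in C_c^\infty(\Omega)$, and in the split case also of those for $\ell\circ\Pi(\bs)$. It remains to see that such $f$ attain the order $r>0$ of $Y_\ell$.

Choose $v$ such that the coefficient $T(f)$ of $(s-s_0)^{-r}$ in $Y(s,f,\ell,v)$ is not identically zero. Then $T$ is a tempered distribution on $M_4(k)$ with support in $\overline G$, and it is equivariant under $(N,\psi_N)$ from the left. Write a matrix as two $2\times4$ blocks $(R_1;R_2)$. Then $N$ acts by $R_1\mapsto R_1+XR_2$ with $X$ symmetric. Take the Fourier transform of $T$ in $R_1$, with dual variable $R_1'$. On its support the symmetric part of $R_2\,{}^tR_1'$ is $\pm S/2$. This forces $R_2\ne0$. If $S$ is definite, it forces $R_2$ to have rank two.

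Hence $T$ is non-zero on the open set defined by this condition on $R_2$. On $\overline G$ the rows of $R_2$ span an isotropic subspace. So after a right translation, which only changes $v$, the support of $T$ meets $\Omega$. In the split case we may first have to exchange the last two rows, that is, to replace $\ell$ by $\ell\circ\Pi(\bs)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:poles}]
Choose $\vartheta\in C_c^\infty(K^2\setminus0)$ with $\int_{k^\times}\vartheta(z\eta)\dx z=1$ for $\eta\ne0$. By \eqref{eq:hom},
\[
Z(s,W,\Phi)=Z(s,W,\vartheta\Phi_s),\qquad\Phi_s(\eta)=\int_{k^\times}\Phi(z\eta)\,\omega(z)|z|^{2s+1}\dx z .
\]
The vector-valued Tate integral $\vartheta\Phi_s$ is of class $\cL(L(2s+1,\omega))$. So $Z$ is tame, and in $\Re s>-1/2$ it has the same orders as $Z^\circ$. Now apply propositions~\ref{prop:compare} and~\ref{prop:Y}.
\end{proof}

\section{The functional equation}\label{s:fe}

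The result of this section is

\begin{thm}\label{thm:fe}
For all $W=W_v$ and $\Phi\in\cS(K^2)$,
\[
Z(1-s,W^\vee,\widehat\Phi)=\gamma(s,\Pi,\psi)\,Z(s,W,\Phi).
\]
\end{thm}

We construct a conjugation invariant function $J$ on $G$ and compute its action on $\Pi$ twice: in a principal series, and through the Bessel functional.

\subsection{An invariant kernel}

Choose $\alpha\in\cS(k)$ such that $\alpha$ and $\widehat\alpha$ vanish to infinite order at $0$ and such that the entire function
\[
\widetilde\alpha(s)=\int_{k^\times}\alpha(y)\,\omega(y)^{-1}|y|^{-2s}\dx y
\]
is not identically zero. For example, suppose that $\omega=|\cdot|^{s_1}$ on $\R_{>0}$. Take $\alpha(y)=\omega(y)\alpha_0(|y|)$, where $\alpha_0$ has Mellin transform $e^{s^2}\sin2\pi(s-s_1)$. Then all polynomial moments of $\alpha$ vanish, as required. Put
\[
j(c)=\int_k\widehat\alpha(r)\,\psi(c/r)\,|r|^{-3}\dd r,\qquad J(g)=j(\tr g).
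\]

\begin{lem}\label{lem:decay}
For $\varphi\in C_c^\infty(G)$ and every $m>0$ we have $(J*\varphi)(y)=O((1+\|y\|)^{-m})$ on $G$, where $\|\cdot\|$ is a norm on $M_4(k)$.
\end{lem}

\begin{proof}
Fix $y_0\in\overline G\setminus0$ and $g_0\in G$. By compactness and a partition of unity, it suffices to show that
\begin{equation}\label{eq:osc}
\int_Gj(z\tr(yg))\,\varphi(g)\dd g
\end{equation}
decreases rapidly as $z\to\infty$, uniformly for $y\in\overline G$ near $y_0$, if $\varphi$ is supported near $g_0$.

Suppose that $g\mapsto\tr(y_0g)$ is submersive at $g_0$. Then \eqref{eq:osc} equals
\[
\int j(zc)\varphi_y(c)\dd c=\int\widehat\alpha(r)\widehat\varphi_y(z/r)|r|^{-3}\dd r,
\]
with $\varphi_y$ in a bounded subset of $\cS(k)$. This decreases rapidly.

Otherwise $y_0g_0$ is orthogonal to the Lie algebra $\mathfrak g$ under the trace form. The space $\mathfrak g^\perp$ is irreducible of dimension five under conjugation, and its elements have antisymmetric block $C$. After a simultaneous conjugation of $y$ and $g$ we may assume that this block of $y_0g_0$ is non-zero, hence invertible. Then $yg_0\bw=nx_tp$ lies in $\Omega_P$, with $n,t,p$ continuous in $y$. Therefore
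\[
\tr(yg)=\tr(x_tg'),\qquad g'=p\bw^{-1}g_0^{-1}gn .
\]
For $g$ near $g_0$ the block $C$ of $g'$ is invertible. On this cell the symmetric matrices $X_1=AC^{-1}$ and $X_2=C^{-1}D$, together with $C$ and $\lambda$, are coordinates. We have
\[
\tr(x_tg')=\tr(XX'),\qquad X=tX_1+X_2,\quad X'=\tfrac12(C+{}^tC).
\]
So \eqref{eq:osc} is $\int j(z\tr XX')\varphi_y(X,X')\dd X\dd X'$, with $\varphi_y$ in a bounded subset of $\cS(k^3\times k^3)$. For a suitably normalized Fourier transform,
\[
\int\psi(c\tr XX')\,\varphi_y=|c|^{-3}\int\psi(-c^{-1}\tr XX')\,\widehat\varphi_y .
\]
Put $c=z/r$ and integrate over $r$. This turns \eqref{eq:osc} into
\[
|z|^{-3}\int\alpha(z^{-1}\tr XX')\,\widehat\varphi_y(X,X')\dd X\dd X' .
\]
It decreases rapidly because $\alpha$ vanishes to infinite order at $0$.
\end{proof}

For a representation $V$ with central character $\omega$ put $V_s=V\otimes|\lambda|^{s+3/2}$. By the lemma, $V_s(J*\varphi)$ converges for large $\Re s$ in a Hilbert completion of $V$. The left derivatives of $J*\varphi$ have the same form, so this is a continuous operator on $V$.

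\subsection{Principal series}

\begin{prop}\label{prop:scalar}
Put $c(s)=\gamma(1-s,\Pi^\vee,\psi)$. For large $\Re s$ and all $\varphi\in C_c^\infty(G)$,
\[
\Pi_s(J*\varphi)=\widetilde\alpha(s)\,c(s)\,\Pi_s(\varphi).
\]
\end{prop}

\begin{proof}
By lemma~\ref{lem:gamma} we can embed $\Pi$ in $V=I(\tau)$, where $\tau$ is a principal series with
\[
c(s)=\gamma(1-s,\tau^\vee,\psi)\,\gamma(1-s,\omega^{-1}\tau,\psi).
\]
We prove the identity on $V$.

\emph{Step 1: reduction to the open cell.} Since $J$ is conjugation invariant, we have
\[
V_s(J*\varphi')V_s(\varphi)=V_s(\varphi')V_s(J*\varphi).
\]
Let $\varphi'$ run through a Dirac sequence. By factorization and the Banach--Steinhaus theorem, $V_s(J*\varphi')$ converges pointwise to a continuous operator $\mathbf J$. It satisfies $\mathbf JV_s(\varphi)=V_s(J*\varphi)$, and hence it commutes with $G$. So it suffices to show that the map
\[
F\mapsto(\mathbf JF)(1)-\widetilde\alpha(s)c(s)F(1)
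\]
vanishes. Its support in $Q\backslash G=\mathbb P^3(k)$ is closed and $Q$-stable. If it is not empty, it contains the base point. So we may assume that $F$ is compactly supported in $Q\backslash QU^-$, and compare $V_s(J*\varphi)F$ with $V_s(\varphi)F$ at $1$ for $\varphi$ supported near $1$.

For $\varphi''=\varphi$ or $J*\varphi$ we have
\begin{equation}\label{eq:eval}
(V_s(\varphi'')F)(1)=\int_{U^-}\int_M\Big(\int_U\varphi''(ulu^-)\dd u\Big)\tau_s(l)F(u^-)\dd l\dd u^-,
\end{equation}
where $\tau_s(z,m)=\omega(z)|z|^{2s+3}|\det m|^{s+1/2}\tau(m)$.

\emph{Step 2: the constant term of $J$.} For $\theta\in C_c^\infty(QU^-)$ put $\theta_M(l)=\int_U\theta(lu)\dd u$. We claim that
\begin{multline}\label{eq:const}
\int_U\int_GJ(ug)\theta(g)\dd g\dd u=\int_{k^\times}\int_{\Gl(2)}\alpha(y)|y|^3\,\frac{\psi(\tr a)}{|\det a|^2}\\
\times\Big(\int_{\Gl(2)}\psi(\tr b)\,\theta_M(y^{-1}\det a,a^{-1}b)\dx b\Big)\dx a\dx y .
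\end{multline}
The outer integral on the left converges absolutely by lemma~\ref{lem:decay}. Matrix multiplication gives
\[
\tr\big(z\,u(w,x)\,\iota(m)\,{}^tu(w',x')\big)=z\big(\det(1+m+w\,{}^tw')+xx'\big).
\]
The $U$-coordinate of $g$ stays in a compact set and only translates $(w,x)$. Insert the definition of $j$, and integrate over $x'$ and then over $x$. By Fourier inversion this sets $x'=0$ and gives a factor $|r/z|$. In the integral over $m$, use the identity of tempered distributions
\[
\psi(c\det m')=|c|^{-2}\int_{M_2(k)}\psi\big(\tr(am')-c^{-1}\det a\big)\dd a
\]
with $c=z/r$. The integral over $r$ then replaces the kernel by
\[
|z|^{-3}\int_{M_2(k)}\alpha(z^{-1}\det a)\,\psi\big(\tr a+\tr(am)+{}^tw'aw\big)\dd a .
\]
The integrals over $m$ and $w'$ produce a Schwartz function of $(a,aw)$. What remains converges absolutely, because $\alpha(y)/|y|$ is bounded. Integration over $w$ sets $w'=0$ and gives a factor $|\det a|^{-1}$. The substitutions $b=am$ and $y=z^{-1}\det a$ yield \eqref{eq:const}.

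\emph{Step 3: the computation on $M$.} Define three measures on $M$:
\begin{itemize}
\item $E_0$ is the image of $\alpha(y)|y|^3\dx y$ under $y\mapsto(y^{-1},1)$;
\item $E_1$ is the image of $\psi(\tr a)|\det a|^{-2}\dx a$ under $a\mapsto(\det a,a^{-1})$;
\item $E_2$ is the image of $\psi(\tr b)\dx b$ under $b\mapsto(1,b)$.
\end{itemize}
They are conjugation invariant, and $E_1,E_2$ live on closed subgroups $M^{(1)},M^{(2)}$ isomorphic to $\Gl(2)$. For $u^-$ in the support of $F$, apply \eqref{eq:const} to $\theta(g)=\varphi(g^{-1}lu^-)$. With $f(l)=\int_U\varphi(ulu^-)\dd u$ this gives
\[
\int_U(J*\varphi)(ulu^-)\dd u=\big(E_0*(E_1*(E_2*f))\big)(l).
\]
By factorization we may assume $f=f_1*f_2*f_3$ with $f_1\in C_c^\infty(M^{(1)})$, $f_2\in C_c^\infty(M^{(2)})$ and $f_3\in C_c^\infty(M)$. The right side is then $E_0*(E_1*f_1)*(E_2*f_2)*f_3$. The two middle factors are Schwartz functions of $a$ and $b$, up to a power of $|\det|$. So $\tau_s$ is absolutely integrable against all four factors for large $\Re s$.

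We have $\tau_s(E_0)=\widetilde\alpha(s)$. The operator $|\det a|^{-2}\tau_s(\det a,a^{-1})$ is the transpose of $|\det a|^{s+1/2}(\omega\tau^\vee)(a)$. Theorem~\ref{thm:GJ}(b) therefore gives
\begin{align*}
\tau_s(E_1*f_1)&=\gamma(1-s,\omega^{-1}\tau,\psi)\,\tau_s(f_1),\\
\tau_s(E_2*f_2)&=\gamma(1-s,\tau^\vee,\psi)\,\tau_s(f_2).
\end{align*}
Inserting this in \eqref{eq:eval} proves the proposition.
\end{proof}

\subsection{Bessel functionals}

Put $\Phi_0(\eta)=\widehat\alpha(\langle e,\eta\rangle)=\widehat\alpha(-\Tr\eta_1)$. This is a bounded function on $K^2$.

\begin{lem}\label{lem:fourier}
For $\theta\in C_c^\infty(G)$, the integral $\int_N\psi_N(n)\int_GJ(ng)\theta(g)\dd g\dd n$ equals the absolutely convergent integral
\[
\int_k\int_{\widetilde N\backslash H}\int_N\psi(-x)\,\psi_N(n)^{-1}\,\Phi_0(eh)\,\theta(n\bs hn_x)\,|\lambda(h)|^{-1}\dd n\dd h\dd x .
\]
\end{lem}

\begin{proof}
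For $g\in G$ define $\xi,\eta\in K^2$ by $(0,t)g=t\xi+\bar t\eta$ for $t\in K$. These vectors encode the last two rows of $g$. The rows span an isotropic subspace exactly when $\xi_1\eta_2-\xi_2\eta_1\in k$. So $(\xi,\eta,\lambda)$ parametrize $N\backslash G$. For $\mathrm dn=\mathrm db\dd x$ the quotient measure is
\[
|\lambda|^{-3}\,\delta_{K/k}(\xi_1\eta_2-\xi_2\eta_1)\dd\xi\dd\eta\dx\lambda,
\]
where $\delta_{K/k}$ is the Dirac distribution for the quotient measure on $K/k$. Indeed, this measure is right invariant and gives the prescribed density at the identity. Antilinear maps have trace zero, so
\begin{equation}\label{eq:trace}
\tr(n(b,x)g)=\tr g+\Tr(b\xi_1)+x\Tr\eta_1 .
\end{equation}

Let $\mu$ be the image of the finite measure $\widehat\alpha(r)|r|^{-3}\psi(r^{-1}\tr g)\theta(g)\dd r\dd g$ under
\[
p(r,g)=r^{-1}(\xi_1,\Tr\eta_1)\in K\times k .
\]
By \eqref{eq:trace}, the Fourier transform of $\mu$ is $n\mapsto\int J(ng)\theta(g)\dd g$. It is integrable by lemma~\ref{lem:decay}. So $\mu$ has a continuous density, and the integral in question is its value at $(0,-1)$.

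The map $p$ is equivariant for conjugation by the Levi subgroup of $P$, and the orbit of $(0,-1)$ is open. Hence $p$ is submersive over this orbit. There the density is given almost everywhere by integration along the fibres.

The fibre over $(0,-1)$ is given by $\xi_1=0$ and $r=-\Tr\eta_1$, with Jacobian factor $|r|^3$. On it the isotropy condition says $\xi_2=x\bar\eta_1$ with $x\in k$, and $\delta_{K/k}(\xi_2\eta_1)\dd\xi_2=\mathrm dx$. Up to a null set these points are $g=n\bs hn_x$ with $eh=\eta$. By \eqref{eq:trace} they satisfy
\[
\psi(r^{-1}\tr g)=\psi_N(n)^{-1}\psi(-x).
\]
So the fibre integral is the stated expression. On the support of $\theta$ the quantities $\eta$, $\lambda^{\pm1}$ and $x\Tr\eta_1$ are bounded. Since $\widehat\alpha(c)/|c|$ is bounded, the fibre integral converges absolutely and is continuous in $\theta$.

Up to a continuous factor, the integrals over nearby fibres are obtained by conjugating $\theta$. So they vary continuously and agree with the density everywhere near $(0,-1)$.
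\end{proof}

\begin{lem}\label{lem:support}
Fix a quasi-character $\Lambda'$ of $K^\times$. For $s$ outside a countable set, no non-zero distribution on $K^2$ with support outside $eH$ transforms under $K^\times$ by $\Lambda'|\Nm|^s$.
\end{lem}

\begin{proof}
The complement of $eH$ is $\{0\}$ or $(0\times k^2)\cup(k^2\times0)$. On distributions supported in a linear subspace, the Euler operator of the transversal coordinates has only integer eigenvalues. Apply this to $\{0\}$, or first to $0\times(k^2\setminus0)$ and then to $k^2\times0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:fe}]
Put $W^\bs(g)=W(\bs g)$ and $W'(g)=\omega(\lambda(g))^{-1}W(g)$. We show that
\[
\mathcal D_s(v,\Psi)=Z(s,W_v^\bs,\widehat\Psi)-c(s)Z(1-s,W_v',\Psi)
\]
vanishes. The theorem follows by applying this to $\ell\circ\Pi(\bs)$ and $\Psi=\widehat\Phi$. By theorem~\ref{thm:poles} we may take $\Re s$ large and omit countably many $s$. So we may assume that $\mathcal D_s$ is a continuous bilinear form and that $\widetilde\alpha(s)\ne0$.

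Under $(v,\Psi)\mapsto(\Pi(h)v,\Psi(\cdot\,h))$ with $h\in H$, both terms are multiplied by $\omega(\lambda(h))|\lambda(h)|^{s-3/2}$. Under $\Psi\mapsto\Psi(t\,\cdot)$, both are multiplied by $\Lambda(t)|\Nm t|^{s-3/2}$. By lemma~\ref{lem:support} it suffices to treat $\Psi=\Psi_\rho$. By Frobenius reciprocity there is a continuous functional $\delta_s$ on $\Pi$ with
\[
\mathcal D_s(v,\Psi_\rho)=\delta_s(\Pi(\rho)v).
\]
Explicitly, $\delta_s$ is the pointwise limit of $\mathcal D_s(\cdot,\Psi_\rho)$ along a Dirac sequence, which exists by factorization. It is $\widetilde N$-invariant and satisfies
\begin{equation}\label{eq:eigen}
\delta_s\circ\Pi(x_a)=\omega(a)|a|^{s+1/2}\delta_s .
\end{equation}

We claim that $\delta_s(v'_\beta)=0$ for all $v'\in\Pi$ and $\beta\in C_c^\infty(k^\times)$. By factorization we may assume $v'=\Pi_s(\varphi')v$ with $\varphi'\in C_c^\infty(G)$. Let $\cS(G)$ be the space of functions on $G$ that decrease rapidly with all derivatives, and let $L_g$ denote left translation. For bounded $\Phi$ and $\varphi\in\cS(G)$ put
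\[
B(\Phi,\varphi)(g)=\int_{\widetilde N\backslash H}\int_N\psi_N(n)\,\Phi(eh)\,\varphi(h^{-1}\bs ng)\,|\lambda(h)|^{-1}\dd n\dd h .
\]
This converges absolutely, since $N\bs H=\{\xi=0\}$ is a closed subvariety of $G$. For $h\in H$ we have
\begin{equation}\label{eq:Bequiv}
B(\Phi,L_h\varphi)=|\lambda(h)|\,B(\Phi(\cdot\,h^{-1}),\varphi).
\end{equation}
If $\Phi$ is Schwartz, Fubini's theorem gives
\begin{equation}\label{eq:Bzeta}
\int_{N\backslash G}B(\Phi,\varphi)(g)\,\ell(\Pi_s(g)v)\dd g=Z(s,W^\bs_{\Pi_s(\varphi)v},\Phi).
\end{equation}
For $\varphi\in C_c^\infty(G)$, lemma~\ref{lem:fourier} says that
\begin{equation}\label{eq:Jpsi}
\int_N\psi_N(n)(J*\varphi)(ng)\dd n=\int_k\psi(-x)\,B(\Phi_0,L_{n_x}\varphi)(g)\dd x .
\end{equation}

The element $y_a=\diag(1,a^{-1})\in H$ fixes $\Phi_0$, and $n_xy_a=y_an_{x/a}$. Take $\varphi=\int\beta(a)L_{y_a}\varphi'\dd a$. By \eqref{eq:Bequiv}, the right side of \eqref{eq:Jpsi} is $B(\Phi_0,\varphi'')(g)$, where
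\[
\varphi''=\int_k\widehat\beta(-x)L_{n_x}\varphi'\dd x\in\cS(G).
\]
Write $\varphi''=\sum_i\rho_i*\varphi_i$ with $\rho_i\in C_c^\infty(H^1)$ and $\varphi_i\in\cS(G)$, and put $v_i=\Pi_s(\varphi_i)v$. Then $v'_\beta=\sum_i\Pi(\rho_i)v_i$. Again by \eqref{eq:Bequiv}, we have $B(\Phi_0,\varphi'')=\sum_iB(\Phi_i,\varphi_i)$, where
\[
\Phi_i(\eta)=\int_{H^1}\rho_i(h)\,\widehat\alpha(\langle eh,\eta\rangle)\dd h=\int_k\alpha(y)\,\widehat\Psi_{\rho_i}(y\eta)\dd y .
\]
These functions are Schwartz, because $\alpha$ vanishes to infinite order at $0$. So \eqref{eq:Bzeta} and \eqref{eq:hom} give
\[
\ell(\Pi_s(J*\varphi)v)=\widetilde\alpha(s)\sum_iZ(s,W^\bs_{v_i},\widehat\Psi_{\rho_i}).
\]
On the other hand, \eqref{eq:beta} and \eqref{eq:reg} give
\begin{align*}
\ell(\Pi_s(\varphi)v)&=\int\beta(a)\,\omega(a)^{-1}|a|^{-s-3/2}W_{v'}(x_a)\dd a\\
&=Z_\reg(1-s,W'_{v'_\beta})=\sum_iZ(1-s,W'_{v_i},\Psi_{\rho_i}).
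\end{align*}
Proposition~\ref{prop:scalar} now shows $\sum_i\mathcal D_s(v_i,\Psi_{\rho_i})=0$. This is the claim.

The function $x\mapsto\delta_s(\Pi(n_x)v')$ has polynomial growth, of a degree independent of $v'$. By the claim its Fourier transform is supported at $0$. So it is a polynomial of bounded degree in the real coordinates of $x$. Thus $\delta_s$ vanishes on $\mathfrak n^m\Pi$ for some $m$, where $\mathfrak n$ is the real Lie algebra of $N$.

Let $\Pi_\cK$ be the module of $\cK$-finite vectors. It has an infinitesimal character. So the infinitesimal generator of $\{x_a\mid a>0\}$ is annihilated by a non-zero polynomial on $\Pi_\cK/\mathfrak n\Pi_\cK$ \cite{CO}, and hence on each $\Pi_\cK/\mathfrak n^m\Pi_\cK$. By \eqref{eq:eigen}, $\delta_s=0$ for all but countably many $s$.
\end{proof}

\begin{cor}\label{cor:entire}
All quotients $Z(s,W,\Phi)/L(s,\Pi)$ are entire, and they have no common zero.
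\end{cor}

\begin{proof}
Suppose $\Re s_0>0$. By theorem~\ref{thm:poles} the quotients are holomorphic at $s_0$, and they do not all vanish if $s_0$ is a pole of $L(s,\Pi)$. If it is not a pole, take $W_v(1)\ne0$ and $\beta$ concentrated near $1$. Then $Z_\reg(s_0,W_{v_\beta})\ne0$, and this integral is a finite sum of zeta integrals by \eqref{eq:reg}. The same statements hold for $\Pi^\vee$. Theorem~\ref{thm:fe} transfers them to $\Re s_0<1$.
\end{proof}

\section{Construction of test vectors}\label{s:test}

Corollary~\ref{cor:entire} determines the $L$-factor up to an entire function without zeros. To remove this ambiguity we need a sharp bound for Bessel functions.

\subsection{Growth of Bessel functions}

\begin{lem}\label{lem:sector}
Let $v$ be $\cK$-finite. Then $a\mapsto W_v(x_a)$ extends holomorphically from $\R_{>0}$ to $\Re a>0$. For some integer $m$, all $r>0$ and all $\theta\in(-\pi/2,\pi/2)$, the value of the extension at $re^{i\theta}$ is
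\[
O\big((r+r^{-1})^m(\cos\theta)^{-m}\exp(-2\pi d\,r\cos\theta)\big).
\]
\end{lem}

\begin{proof}
Write $\Pi$ as a quotient of a principal series $V$, realized in $C^\infty(\cK)$, and lift $\ell$ and $v$. By Gram--Schmidt orthogonalization, $v(g)$ is a finite sum of products of two kinds of factors: polynomials in the real coordinates of $g$, and complex powers of principal minors of $gg^*$.

Take $g=\kappa b$ with $\kappa\in\cK$ and $b=n_xx_a$, where $x\in\R$ and $a>0$. Then $gg^*=\kappa\,b\,{}^tb\,\kappa^*$ is polynomial in $(x,a)$. Now let $(x,a)$ vary in the convex domain
\[
\Im(x+ia)>0>\Im(x-ia)
\]
of $\C^2$. For a row vector $\zeta=(\zeta',\zeta'')\in\C^2\times\C^2$ we have
\[
\zeta\,b\,{}^tb\,\zeta^*=(a^2+x^2)\|\zeta'\|^2+2x\Re(\zeta'S\zeta''^*)+\|\zeta''\|^2 .
\]
If $\zeta'\ne0$, this is $\|\zeta'\|^2\big((x+ia+p)(x-ia+p)+q\big)$ with $p\in\R$ and $q\ge0$, by the Cauchy--Schwarz inequality. The product of a point in the upper half plane and a point in the lower half plane is never in $\R_{\le0}$. So the form does not vanish for any $\zeta\ne0$. It follows that no principal minor of $\kappa\,b\,{}^tb\,\kappa^*$ vanishes. Hence $V(n_xx_a)v$ extends to a holomorphic $V$-valued function on the domain.

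Let $v_{\theta,y}$ be its value at $a=e^{i\theta}$, $x=-iy$, where $0\le y<\cos\theta$. By the \L ojasiewicz inequality, the minors are bounded below by a constant times a power of $\cos\theta-y$, uniformly in $\kappa$. Their arguments are bounded, since along a line segment they are polynomials of bounded degree. So every continuous seminorm of $v_{\theta,y}$ is $O((\cos\theta-y)^{-m})$ for some $m$.

For real $x$ and positive $a,r$ we have $W_v(x_rn_xx_a)=\exp(2\pi i\,d\,rx)W_v(x_{ra})$. By continuation, the value at $re^{i\theta}$ is
\[
\exp(-2\pi d\,ry)\,\ell(V(x_r)v_{\theta,y}).
\]
Now use moderate growth and take $y=r(1+r)^{-1}\cos\theta$.
\end{proof}

\begin{prop}\label{prop:poly}
If $v$ is $\cK$-finite and $\Phi$ is standard, then $Z(s,W_v,\Phi)/L(s,\Pi)$ is a polynomial.
\end{prop}

\begin{proof}
In this proof $|\cdot|$ is the usual modulus. We work in a right half plane and put $E(s)=|(s/2\pi e)^s|$. By Stirling's formula, $|L(s,\Pi)|$ equals $E(s)^{2d}$ up to factors bounded by powers of $|s|$.

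After averaging $v$ over the $x_a$ that lie in $\cK$, the integral $Z_\reg(s,W_v)$ is a constant times $\int_0^\infty W_v(x_r)r^{w-1}\dd r$, where $w=d(s-3/2)$. Rotate the path to the angle $\theta=\arg w$, so that $\cos\theta=\Re w/|w|$. Lemma~\ref{lem:sector} gives
\[
Z_\reg(s,W_v)\ll|s|^{m_1}\,e^{-\theta\Im w}\,\Gamma(\Re w)\,(2\pi d\cos\theta)^{-\Re w}\ll|s|^{m_2}E(s)^d .
\]
The integral over $K^\times$ in \eqref{eq:iwasawa} is a Tate factor of $K$ times a polynomial of bounded degree, whose coefficients are continuous in $\kappa$. So it is $O(|s|^{m_3}E(s)^d)$.

Hence the entire function $Z/L$ has polynomial growth in a right half plane. The dual data are again $\cK$-finite and standard, and $\varepsilon(s,\Pi,\psi)$ is constant. By theorem~\ref{thm:fe}, $Z/L$ also has polynomial growth in a left half plane. In the remaining strip it grows at most exponentially, since $Z$ is tame. By the theorems of Phragm\'en--Lindel\"of and Liouville it is a polynomial.
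\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $k=\R$ or $\C$. Let $\Pi$ be any irreducible representation of $\GSp(4,k)$, with any split or anisotropic Bessel functional. Let $L$ and $\varepsilon$ denote the spinor factors of the Langlands parameter.
\begin{enumerate}
\item For all $v\in\Pi$ and $\Phi\in\cS(k^4)$, the quotient $Z(s,W_v,\Phi)/L(s,\Pi)$ is entire, and
\[
\frac{Z(1-s,W_v^\vee,\widehat\Phi)}{L(1-s,\Pi^\vee)}=\varepsilon(s,\Pi,\psi)\,\frac{Z(s,W_v,\Phi)}{L(s,\Pi)} .
\]
\item The zeta integrals with $\cK$-finite $v$ and standard $\Phi$ are exactly the functions in $\C[s]\cdot L(s,\Pi)$. They are all obtained from one $\cK$-finite vector $v$. In particular
\[
Z(s,W_v,\Phi)=L(s,\Pi)
\]
for this $v$ and a standard $\Phi$.
\end{enumerate}
\end{thm}

\begin{proof}
The first part is theorem~\ref{thm:fe} and corollary~\ref{cor:entire}. For the second, put $R_s(v,\Phi)=Z(s,W_v,\Phi)/L(s,\Pi)$. On $\cK$-finite and standard data this is a polynomial, by proposition~\ref{prop:poly}. These data are dense, so the polynomials have no common zero.

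The Euler operator preserves standard functions. By \eqref{eq:hom} it multiplies $R_s$ by a polynomial of degree one. So for each fixed $v$ the polynomials $R_s(v,\Phi)$ form an ideal of $\C[s]$. We have to find $v$ for which this ideal has no zero.

First we show that the bilinear form $R_s$ has rank at least two for all but countably many $s$. If it has rank one, then $R_s=\ell'\otimes T$ for a distribution $T\ne0$. This distribution is invariant under the perfect group $H^1$. So on $eH$ it is a multiple of Lebesgue measure. For all but countably many $s$ the multiple is zero by \eqref{eq:hom}, and then $T=0$ by lemma~\ref{lem:support}. This is a contradiction.

Hence we can choose a finite-dimensional space $V_0$ of $\cK$-finite vectors and standard functions $\Phi_1,\dots,\Phi_n$ such that the linear map
\[
V_0\to\C^n,\qquad v\mapsto(R_s(v,\Phi_i))_i,
\]
is non-zero for every $s$ and has rank at least two for some $s$. Its entries are polynomials, so it has rank at least two for all but finitely many $s$. Therefore the algebraic set
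\[
\{(v,s)\in V_0\times\C\mid R_s(v,\Phi_i)=0\text{ for all }i\}
\]
has dimension less than $\dim V_0$. Any $v$ outside its projection to $V_0$ has the required property.
\end{proof}

For non-archimedean fields the identification of the $L$-factor is the main theorem of \cite{RW2} in the split case, and is contained in \cite{Da,ST,RW3} in the anisotropic case. We arrive at

\begin{cor}
Let $k$ be any local field of characteristic zero. For every irreducible representation $\Pi$ of $\GSp(4,k)$ and every Bessel model of $\Pi$, Piatetski-Shapiro's $L$-factor is the spinor $L$-factor of the Langlands parameter of $\Pi$.
\end{cor}

\appendix
\section{Appendix}

\subsection{Godement--Jacquet integrals}\label{s:GJ}

Let $\tau$ be an irreducible representation of $\Gl(n,k)$ with $n\le2$, or a principal series $\chi_1\times\chi_2$. Let $L(s,\tau)$ and $\gamma(s,\tau,\psi)$ be the Artin factors of its parameter, which is $\chi_1\oplus\chi_2$ in the latter case. Put $\tau_{[s]}=\tau\otimes|\det|^{s+(n-1)/2}$. We use the results of \cite{GJ,J1} in the following form.

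\begin{thm}\label{thm:GJ}
\textup{(a)} For $f\in\cS(M_n(k))$, $v\in\tau$ and $v^\vee\in\tau^\vee$, the integrals $\langle\tau_{[s]}(f)v,v^\vee\rangle$ lie in $\cL(L(s,\tau))$. If $\tau$ is irreducible, this family has the same orders as $L(s,\tau)$.

\textup{(b)} Let $E=\psi(\tr m)\dx m$ and $f\in C_c^\infty(\Gl(n,k))$. Then $E*f\in\cS(M_n(k))$, and for large $\Re s$
\[
\tau_{[s]}(E*f)=\gamma(1-s,\tau^\vee,\psi)\,\tau_{[s]}(f).
\]
\end{thm}

Part (b) is the functional equation for the test function $f(m^{-1})|\det m|^{-n}$. The references use vectors that are finite under the maximal compact subgroup. By the Casselman--Wallach theorem \cite[ch.~11]{Wa}, these vectors generate $\tau$ under rapidly decreasing functions on the group $|\det|=1$. Convolution with such functions preserves $\cS(M_n(k))$, so the statements hold for all smooth vectors.

The continuation and the bounds in (a) also hold for the $\tau$-valued function $\tau_{[s]}(f)v$. To see this for $n=2$, write $f=\sum\rho_i*f_i$ with $\rho_i\in C_c^\infty(\Sl(2,k))$. By (a), the functions $\tau_{[s]}(f_i)v$ continue with values in the continuous dual of $\tau^\vee$, with equicontinuous bounds. The operators $\tau(\rho_i)$ map equicontinuous subsets of this dual to bounded subsets of $\tau$.

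\subsection{Gamma factors of principal series}

\begin{lem}\label{lem:gamma}
Every irreducible $\Pi$ embeds in a principal series $I(\chi_1\times\chi_2)$ with
\[
\gamma(s,\Pi,\psi)=\prod_{i=1}^2\gamma(s,\chi_i,\psi)\,\gamma(s,\omega\chi_i^{-1},\psi).
\]
\end{lem}

\begin{proof}
An essentially square-integrable representation $\pi$ of $\Gl(2,\R)$ is a constituent of every principal series $\chi\times\chi'$ with the same central and infinitesimal character. By theorem~\ref{thm:GJ}(b), $\gamma(s,\pi,\psi)=\gamma(s,\chi,\psi)\gamma(s,\chi',\psi)$.

Suppose that $\Pi$ is not essentially square-integrable. Then it embeds in a representation induced from essentially square-integrable data on a proper Levi subgroup, whose parameter gives $\phi$. This Levi subgroup is a torus or $\Gl(1)\times\Gl(2)$. So the assertion follows from the preceding remark.

Otherwise $k=\R$ and $\phi=\phi_1\oplus\phi_2$, where each $\phi_i$ is irreducible of dimension two with determinant $\omega$. Take any embedding of $\Pi$ in a principal series. Comparison of infinitesimal characters shows that, after renumbering, $\chi_i\times\omega\chi_i^{-1}$ has the infinitesimal character of $\phi_i$. Its central character is $\omega=\det\phi_i$, so the same remark applies.
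\end{proof}

\end{document}
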